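\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rmk}[defi]{Remark}
\newtheorem{question}{Question}

\newcommand{\K}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BN}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\YD}{{}^{G}_{G}\mathcal{YD}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\GK}{\operatorname{GKdim}}

\begin{document}

\title{Finiteness of Nichols algebras of non-diagonal type in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be an algebraically closed field of characteristic $p>0$. We prove that a Nichols algebra over a finite abelian group is finite-dimensional as soon as it has finitely many PBW generators, whether or not the braiding is diagonal. For braidings with symmetric diagonal part, and for all Yetter--Drinfeld modules over finite $p$-groups, we show that the Nichols algebra is either finite-dimensional or has growth at least $e^{c\sqrt n}$. In particular, Nichols algebras of these two kinds with finite Gelfand--Kirillov dimension in characteristic zero give finite-dimensional Nichols algebras by reduction modulo $p$.
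\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p>0$ and $G$ a finite group. The first step in the classification of finite-dimensional pointed Hopf algebras with group $G$ is to decide for which $V\in\YD$ the Nichols algebra $\BN(V)$ is finite-dimensional \cite{AS02}. When $p$ divides $|G|$, the module $V$ need not be semisimple, and non-diagonal braidings occur even for abelian $G$.

Several families are known. C. Cibils, A. Lauve and S. Witherspoon \cite{CLW} showed that the Nichols algebra of Jordan type has dimension $p^2$ for odd $p$, and dimension $16$ for $p=2$. N. Andruskiewitsch, I. Angiono and I. Heckenberger \cite{AAH19} gave many more examples in odd characteristic, and N. Andruskiewitsch et al. \cite{ABFF} gave examples in characteristic $2$. These braidings are analogues of braidings whose Nichols algebras in characteristic zero have finite but positive Gelfand--Kirillov dimension \cite{AAH21}. In each case the nilpotency of the generators is obtained by an explicit computation. This leads to the following

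\begin{question}\label{que}
Let $V\in\YD$ be finite-dimensional. Does $\GK\BN(V)<\infty$ imply $\dim\BN(V)<\infty$?
\end{question}

For a diagonal braiding, one studies the height of a PBW generator through its self-braiding. For a non-diagonal braiding this is not enough. The algebra $\BN(V)$ degenerates only to a pre-Nichols algebra of diagonal type, and generators of pre-Nichols algebras may have infinite height in any characteristic.

Our argument does not compute any height. We filter $\BN(V)$ and measure how far a product of $T$ skew derivations lowers the filtration. If $\BN(V)$ is infinite-dimensional, this loss is at most linear in $T$. On the other hand, the $p^j$-th powers of almost central elements cause an additional loss at every scale $p^j$, and these losses add up to more than a linear function. The fact that $p^j$-th powers are central to high order is familiar from the study of filtered deformations in characteristic $p$, see \cite{BL} and the references therein.

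We say that $V$ is of \emph{triangular type} if its composition factors are one-dimensional. This always holds when $G$ is abelian. The composition factors define a diagonal braiding $(q_{ij})$, which we call the \emph{diagonal part} of $V$. Our first result is

\begin{thm}[Theorem \ref{thm:pbw}]
Let $V$ be of triangular type, and assume that all $q_{ij}$ are roots of unity. Then $\BN(V)$ is finite-dimensional if and only if it has finitely many PBW generators.
\end{thm}

Here the PBW generators are Kharchenko's hard super-letters, see Definition \ref{def:pbw}. Our second result answers Question \ref{que} for two classes of modules of arbitrary dimension, and gives a gap in the possible growth. Let $Q(n)$ be the number of partitions of $n$ into distinct parts, so that $\log Q(n)\sim\pi\sqrt{n/3}$.

\begin{thm}[Theorem \ref{thm:gap}]
Assume that one of the following holds:
\begin{itemize}
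\item[(i)] $V$ is of triangular type, all $q_{ij}$ are roots of unity, and $q_{ij}q_{ji}=1$ for all $i,j$;
\item[(ii)] $G$ is a finite $p$-group.
\end{itemize}
Then either $\dim\BN(V)<\infty$, or there is $\gamma>0$ such that $\sum_{j\le n}\dim\BN^j(V)\ge \gamma\, Q(n)$ for all $n$.
\end{thm}

The class (i) contains the Jordan and super Jordan planes. In the class (ii) the group need not be abelian and $V$ is arbitrary. Corollary \ref{cor:reduction} gives the consequences for reduction modulo $p$.

We do not settle Question \ref{que} in full. For abelian $G$ and a non-symmetric diagonal part, our results reduce it to the finiteness of the set of PBW generators. For a general finite group we prove only the criterion in Theorem \ref{thm:criterion}.

The paper is organized as follows. In Sec. \ref{sec:pre}, we recall skew derivations and super-letters and prove a lemma on growth. In Sec. \ref{sec:crit}, we prove the finiteness criterion. In Secs. \ref{sec:tri} and \ref{sec:pgroup}, we verify its hypotheses for braidings of triangular type and for $p$-groups. In Sec. \ref{sec:main}, we deduce the main results.

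\section{Preliminaries}\label{sec:pre}

\subsection*{Conventions}
The set $\N$ contains $0$. From now on $G$ is an arbitrary group unless stated otherwise, and $V\in\YD$ is finite-dimensional. We fix a basis $x_1,\dots,x_\theta$ of $V$ with $x_i\in V_{g_i}$, $g_i\in G$, so that $c(x_i\otimes y)=g_i\cdot y\otimes x_i$. We write $B=\BN(V)$ and $B_n=\BN^n(V)$. The standard basis of $\Z^\theta$ is $\alpha_1,\dots,\alpha_\theta$, and $|\mu|$ is the sum of the coordinates of $\mu\in\N^\theta$. We refer to \cite{AS02,HS} for Nichols algebras and bosonizations.

\subsection{Skew derivations}
For $b\in B_n$, write the component of $\Delta(b)$ in $B_{n-1}\otimes B_1$ as $\sum_i\partial_i(b)\otimes x_i$. Then $\partial_i$ has degree $-1$, and
\begin{equation}\label{eq:leibniz}
\partial_i(ab)=\partial_i(a)(g_i\cdot b)+a\,\partial_i(b).
\end{equation}
An element of positive degree that is killed by all $\partial_i$ is zero \cite[Section 2]{AS02}. By induction on $n$, we obtain

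\begin{lem}\label{lem:descent}
For $0\ne b\in B_n$, there are $i_1,\dots,i_n$ such that $\partial_{i_1}\cdots\partial_{i_n}(b)$ is a non-zero scalar.
\end{lem}

The next formula is a twisted form of a standard identity in characteristic $p$, see \cite[pp. 186--187]{J}.

\begin{lem}\label{lem:power}
Let $q$ be a power of $p$ and $z\in B$. Define $\delta:B\to B$ by $\delta(b)=zb-b(g_i\cdot z)$. Then $\partial_i(z^q)=\delta^{q-1}(\partial_i(z))$.
\end{lem}
\begin{proof}
By \eqref{eq:leibniz}, $\partial_i(z^q)=\sum_{j=0}^{q-1}z^j\partial_i(z)(g_i\cdot z)^{q-1-j}$. Left and right multiplications commute, and $(X-Y)^{q-1}=\sum_{j=0}^{q-1}X^jY^{q-1-j}$ in $\K[X,Y]$.
\end{proof}

\subsection{Super-letters}\label{subsec:letters}
This subsection is valid over any field. Let $R$ be an $\N^\theta$-graded pre-Nichols algebra of diagonal type, with generators $x_i$ of degree $\alpha_i$ and braiding matrix $(q_{ij})$. Let $\chi$ be the bicharacter with $\chi(\alpha_i,\alpha_j)=q_{ij}$. For homogeneous $a,b$, put $[a,b]=ab-\chi(a,b)ba$, where $\chi(a,b)$ means $\chi(\deg a,\deg b)$.

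Order the words in the $x_i$ lexicographically. A non-empty word is \emph{Lyndon} if it is smaller than all its proper non-empty suffixes. The \emph{super-letter} $[u]$ of a Lyndon word $u$ is the iterated bracket given by the standard bracketing of $u$. It is \emph{hard} if its value in $R$ is not a linear combination of products of super-letters $[w]$ with $w>u$. Each $x_i$ is hard. We use the following results of V. Kharchenko, who works with the opposite order.

\begin{thm}[\cite{Kh}]\label{thm:Kh}
\leavevmode
\begin{enumerate}
\item The non-increasing products of hard super-letters, with exponents smaller than the corresponding heights, form a basis of $R$. In particular, the hard super-letters are linearly independent.
\item If $u<v$ are Lyndon words, then $[[u],[v]]$ is a linear combination of products of super-letters $[w]$ with $w>u$.
\end{enumerate}
\end{thm}

There are only finitely many Lyndon words of bounded length. Hence we may replace the non-hard super-letters in (2) repeatedly, and assume that only hard ones occur. By homogeneity, we may also assume that each product has the degree of $uv$.

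\subsection{Symmetric braidings}
The following argument is the one used for graded restricted Lie algebras by M. Lazard \cite{L} and R. Grigorchuk \cite{Gr}.

\begin{lem}\label{lem:growth}
Let $R$ be a connected $\N$-graded braided Hopf algebra generated by the finite-dimensional space $R_1$. Assume either that the braiding is the flip, or that $R$ is as in Sec.~\ref{subsec:letters} with $q_{ij}q_{ji}=1$ for all $i,j$. Put $L_1=R_1$ and $L_{n+1}=[L_1,L_n]$. Then $[L_m,L_n]\subset L_{m+n}$. Furthermore, either $L_n=0$ for all large $n$, or $\dim R_n\ge Q(n)$ for all $n$.
\end{lem}
\begin{proof}
For the flip, take $\chi=1$. In both cases $\chi(a,b)\chi(b,a)=1$, so
\[
[[a,b],c]=[a,[b,c]]-\chi(a,b)[b,[a,c]].
\]
This gives the first claim by induction on $m$. The same condition on $\chi$ shows that the bracket of two homogeneous primitive elements is primitive. Hence $L_n$ consists of primitive elements.

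Suppose that $L_n\neq0$ for all $n$, and choose homogeneous elements $0\ne l_n\in L_n$. For $S=\{s_1<\dots<s_k\}$, put $l_S=l_{s_1}\cdots l_{s_k}$. Consider the iterated reduced coproduct $R^+\to(R^+)^{\otimes k}$. It kills $l_S$ if $|S|<k$. If $|S|=k$, it sends $l_S$ to a linear combination of the permutations of $l_{s_1}\otimes\dots\otimes l_{s_k}$, with non-zero coefficients. For distinct sets $S$, these tensors lie in distinct homogeneous components of $(R^+)^{\otimes k}$. Applying this to the largest $k$ that occurs in a linear relation, we see that the $l_S$ are linearly independent. Exactly $Q(n)$ of them have degree $n$.
\end{proof}

\section{The Nichols algebras have admissible filtrations}\label{sec:crit}

In this section, we prove a finiteness criterion that is valid over any group.

\begin{defi}\label{def:adm}
Let $(F_w)_{w\in\Z}$ be an increasing filtration of $B$ by graded subspaces. It is \emph{admissible} if there are $C,\kappa\in\N$ such that the following hold.
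\begin{itemize}
\item[(F1)] $1\in F_0$, $F_wF_{w'}\subset F_{w+w'}$, and $g_i\cdot F_w\subset F_w$ for all $i,w,w'$.
\item[(F2)] $B_n\subset F_{Cn}$ and $B_n\cap F_{-Cn-1}=0$ for all $n$.
\item[(F3)] $\partial_i(F_w)\subset F_{w+\kappa}$ for all $i,w$.
\item[(F4)] $\gr_FB$ is a finitely generated module over a subalgebra generated by finitely many central bihomogeneous elements that are fixed by all $g_i$.
\end{itemize}
\end{defi}

We use the word \emph{degree} for the grading of $B$, and \emph{weight} for the index of the filtration.

\begin{thm}\label{thm:criterion}
If $\BN(V)$ has an admissible filtration, then it is finite-dimensional.
\end{thm}
\begin{proof}
Suppose that $B$ is infinite-dimensional. Since $B$ is generated by $V$, we have $B_n\ne0$ for all $n$.

\textbf{Step 1.} We define the loss of weight. For $T\in\N$, let $D(T)$ be the supremum of the integers $D$ such that
\[
\partial_{i_1}\cdots\partial_{i_T}(F_w)\subset F_{w+\kappa T-D}\qquad\text{for all } w,\ i_1,\dots,i_T.
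\]
By (F3), $D(T)\ge0$. By Lemma \ref{lem:descent}, some product of $T$ skew derivations maps an element of $B_T\subset F_{CT}$ to $1$. Since $1\notin F_{-1}$, it follows that
\[
0\le D(T)\le(C+\kappa)T.
\]
Clearly $D(T+T')\ge D(T)+D(T')$. By Fekete's lemma,
\[
s:=\lim_{T\to\infty}\frac{D(T)}{T}=\sup_{T\ge1}\frac{D(T)}{T}<\infty .
\]
Thus, for every $\varepsilon>0$, there is a constant $C_\varepsilon$ such that
\begin{equation}\label{eq:fekete}
(s-\varepsilon)T-C_\varepsilon\le D(T)\le sT\qquad\text{for all }T\in\N.
\end{equation}

\textbf{Step 2.} We choose spanning sets. Lift the central elements in (F4) to homogeneous elements $z_1,\dots,z_d\in B$. Lift a finite set of bihomogeneous module generators to homogeneous elements $v_1,\dots,v_r\in B$. We assign to each lift the weight of the element it lifts, and to a product $y$ of lifts the sum $\wt(y)$ of these weights. Then $y\in F_{\wt(y)}$. Put
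\[
A=1+\sum_a\deg z_a+\max_l\deg v_l .
\]

Let $q$ be a power of $p$. Consider the products $Zv$, where
\[
Z=(z_1^q)^{m_1}\cdots(z_d^q)^{m_d},\qquad v=z_1^{j_1}\cdots z_d^{j_d}v_l,\qquad m_a\ge0,\quad 0\le j_a<q.
\]
Their images span $\gr_FB$, because the images of the $z_a$ commute. By (F2), the filtration is finite on each $B_n$. Hence $F_w$ is spanned by the products $Zv$ with $\wt(Z)+\wt(v)\le w$. Observe that $\deg v\le Aq$.

\textbf{Step 3.} We show that $Z$ almost commutes with the skew derivations. The image of $z_a$ in $\gr_FB$ is central and fixed by $g_i$. Therefore the map $b\mapsto z_ab-b(g_i\cdot z_a)$ sends $F_w$ into $F_{w+\wt(z_a)-1}$. By Lemma \ref{lem:power} and (F3),
\[
\partial_i(z_a^q)\in F_{q\wt(z_a)+\kappa-(q-1)}.
\]
Then \eqref{eq:leibniz} and (F1) give $\partial_i(Z)\in F_{\wt(Z)+\kappa-(q-1)}$. Let $\lambda_Z$ be the left multiplication by $Z$, and put $E_i=\partial_i\lambda_Z-\lambda_Z\partial_i$. Since $E_i(b)=\partial_i(Z)(g_i\cdot b)$, we get
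\begin{equation}\label{eq:E}
E_i(F_w)\subset F_{w+\wt(Z)+\kappa-(q-1)}.
\end{equation}

\textbf{Step 4.} Take $T=Aq+1$. Any product of $T$ skew derivations kills $v$, for degree reasons. Moving $\lambda_Z$ to the left, we obtain
\[
\partial_{i_1}\cdots\partial_{i_T}(Zv)=\sum_{k=1}^{T}\partial_{i_1}\cdots\partial_{i_{k-1}}\,E_{i_k}\,\partial_{i_{k+1}}\cdots\partial_{i_T}(v).
\]
By \eqref{eq:E}, the $k$-th term lies in $F_{w_k}$, where
\[
w_k=\wt(Z)+\wt(v)+\kappa T-D(k-1)-D(T-k)-(q-1).
\]
By Step 2, this proves that
\[
D(T)\ge\min_{1\le k\le T}\bigl(D(k-1)+D(T-k)\bigr)+q-1 .
\]
Now \eqref{eq:fekete} yields $s(Aq+1)\ge(s-\varepsilon)Aq-2C_\varepsilon+q-1$, that is,
\[
(1-\varepsilon A)\,q\le s+2C_\varepsilon+1 .
\]
Choose $\varepsilon=1/(2A)$. The right-hand side does not depend on $q$, and $q$ can be arbitrarily large. This is a contradiction.
\end{proof}

\section{The braidings are of triangular type}\label{sec:tri}

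In this section, $V$ is of triangular type. Then we can choose the homogeneous basis so that
\begin{equation}\label{eq:tri}
h\cdot x_j\in\chi_j(h)x_j+\sum_{l<j}\K x_l,\qquad h\in G,
\end{equation}
for some characters $\chi_j$ of $G$. The diagonal part of $V$ is given by $q_{ij}=\chi_j(g_i)$.

\subsection{Degeneration to diagonal type}
This subsection is valid over any field. We use a multigraded form of the degeneration in \cite{AAH21}.

Order $\N^\theta$ first by $|\mu|$, and then lexicographically starting from the last coordinate. This order is compatible with addition, and $\alpha_1<\dots<\alpha_\theta$. Let $B_{\le\mu}$ be the span of the words in the $x_i$ of multidegree at most $\mu$. By \eqref{eq:tri}, this filtration is $G$-stable. So it is compatible with the braiding, the multiplication and the comultiplication. The associated graded object $R(V)$ is an $\N^\theta$-graded pre-Nichols algebra with braiding matrix $(q_{ij})$, and $\dim R(V)_n=\dim B_n$.

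\begin{defi}\label{def:pbw}
The \emph{PBW generators} of $\BN(V)$ are the hard super-letters of $R(V)$, evaluated in $\BN(V)$ as non-commutative polynomials in the $x_i$.
\end{defi}

\begin{lem}\label{lem:relations}
Assume that $\BN(V)$ has finitely many PBW generators. Then there are multihomogeneous polynomials $y_1,\dots,y_m\in T(V)$ of non-zero multidegrees $\mu_1,\dots,\mu_m$, which include all the $x_i$, such that in $\BN(V)$
\begin{equation}\label{eq:straight}
y_ay_b-\chi(\mu_a,\mu_b)\,y_by_a=f_{ab}+f'_{ab},\qquad a<b.
\end{equation}
Here $f_{ab}$ is a linear combination of products of $y_{a+1},\dots,y_m$ of multidegree $\mu_a+\mu_b$. The element $f'_{ab}$ is a linear combination of words in the $x_i$ of length $|\mu_a+\mu_b|$ and multidegree smaller than $\mu_a+\mu_b$.
\end{lem}
\begin{proof}
List the hard super-letters in increasing order. By Theorem \ref{thm:Kh}\,(2) and the remark after it, the relations hold in $R(V)$ without the terms $f'_{ab}$. Now lift them to $B$.
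\end{proof}

\subsection{Construction of the filtration}
We assign weights to the generators, in the manner of C. De Concini and V. Kac \cite{DK}.

\begin{pro}\label{pro:tri}
Assume that all $q_{ij}$ are roots of unity, and that there are $y_1,\dots,y_m$ with the properties stated in Lemma \ref{lem:relations}. Then $\BN(V)$ has an admissible filtration.
\end{pro}
\begin{proof}
Put $\ell=2\max_a|\mu_a|$ and $\tau_a=(\ell+1)^{m-a}$. Define an additive map $\Lambda:\N^\theta\to\N$ by $\Lambda(\alpha_j)=M^j$. For $M$ large enough,
\begin{equation}\label{eq:Lambda}
\Lambda(\mu)-\Lambda(\nu)>\ell\tau_1\qquad\text{whenever }\nu<\mu\text{ and }|\nu|=|\mu|\le\ell.
\end{equation}
Give $y_a$ the weight $\omega_a=\Lambda(\mu_a)+\tau_a>0$. Let $F_w\subset B$ be the span of the products of the $y_a$ of total weight at most $w$. This is an algebra filtration by graded subspaces, with $F_{-1}=0$. Since the $x_i$ are among the $y_a$, condition (F2) holds.

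A word in the $x_i$ of multidegree $\nu$, with $|\nu|\le\ell$, has weight at most $\Lambda(\nu)+\ell\tau_1$. Hence \eqref{eq:Lambda} gives $f'_{ab}\in F_{\omega_a+\omega_b-1}$. Together with \eqref{eq:tri}, it also gives
\begin{equation}\label{eq:action}
g_i\cdot y_a-\chi(\alpha_i,\mu_a)y_a\in F_{\omega_a-1}.
\end{equation}
In particular, (F1) holds. Choose $\kappa$ such that $\partial_i(y_a)\in F_{\omega_a+\kappa}$ for all $i,a$. Then (F3) follows from \eqref{eq:leibniz}.

Each product in $f_{ab}$ has at most $\ell$ factors, all of index larger than $a$. Its weight is therefore smaller than $\Lambda(\mu_a+\mu_b)+\tau_a$, and so $f_{ab}\in F_{\omega_a+\omega_b-1}$. Let $\bar y_a$ be the image of $y_a$ in $F_{\omega_a}/F_{\omega_a-1}$. These elements generate $\gr_FB$, and by \eqref{eq:straight} and \eqref{eq:action},
\[
\bar y_a\bar y_b=\chi(\mu_a,\mu_b)\bar y_b\bar y_a\quad(a<b),\qquad g_i\cdot\bar y_a=\chi(\alpha_i,\mu_a)\bar y_a .
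\]
Choose $N\ge1$ with $q_{ij}^N=1$ for all $i,j$. The elements $\bar y_a^N$ are central and fixed by all $g_i$. The ordered monomials with exponents smaller than $N$ generate $\gr_FB$ as a module over the subalgebra generated by the $\bar y_a^N$. This proves (F4).
\end{proof}

\section{The groups are $p$-groups}\label{sec:pgroup}

In this section, $G$ is a finite $p$-group and $V\in\YD$ is arbitrary. If $G$ is not abelian, then $V$ need not be of triangular type. We work instead with the bosonization.

Let $H=B\sharp\K[G]$, graded by $H_n=B_n\sharp\K[G]$. Let $J$ be its augmentation ideal, and put $J^w=H$ for $w\le0$. The ideals $J^w$ are graded and form a Hopf algebra filtration. Put
\[
F_w=B\cap J^{-w},\qquad w\in\Z.
\]

\begin{lem}\label{lem:Jadic}
The filtration $(F_w)$ satisfies {\rm(F1)--(F3)}, and $G$ acts trivially on $\gr_FB$.
\end{lem}
\begin{proof}
The filtration is clearly multiplicative. For $b\in B\cap J^w$ with $w\geq 0$ and $g\in G$, we have
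\[
g\cdot b-b=\bigl((g-1)b-b(g-1)\bigr)g^{-1}\in J^{w+1}.
\]
This gives (F1) and the last assertion.

Let $I$ be the augmentation ideal of $\K[G]$. Since $G$ is a $p$-group, $I^e=0$ for some $e\ge1$. The ideal $J^w$ is spanned by products of at least $w$ elements of $I\cup V$. A non-zero product with $n$ factors from $V$ has at most $(e-1)(n+1)$ factors from $I$. Hence
\begin{equation}\label{eq:Jbound}
H_n\cap J^{e(n+1)}=0 .
\end{equation}
Since $F_0=B$ and $1\notin J$, condition (F2) holds with $C=2e$.

Let $\varphi_i\in H^*$ vanish on $H_n$ for $n\ne1$, with $\varphi_i(x_jg)=\delta_{ij}\delta_{g,1}$. The formula for the smash coproduct gives
\[
(\id\otimes\varphi_i)\Delta_H(b)=\partial_i(b)g_i,\qquad b\in B.
\]
By \eqref{eq:Jbound}, $\varphi_i(J^{2e})=0$. Since $\Delta_H(J^w)\subset\sum_{a=0}^wJ^{w-a}\otimes J^a$, condition (F3) holds with $\kappa=2e$.
\end{proof}

\begin{pro}\label{pro:pgroup}
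Either the filtration $(F_w)$ is admissible, or $\sum_{j\le n}\dim B_j\ge Q(n)/|G|$ for all $n$.
\end{pro}
\begin{proof}
The algebra $R=\bigoplus_{w\ge0}J^w/J^{w+1}$ is an ordinary connected graded Hopf algebra, generated by the finite-dimensional space $R_1$. It inherits a second grading from $H$, and it contains $\gr_FB$ as a subalgebra. We apply Lemma \ref{lem:growth} to $R$.

\textbf{Case 1.} Assume that $\dim R_n\ge Q(n)$ for all $n$. Since $H_j\subset J^j$, the space $H/J^{n+1}$ is a quotient of $\bigoplus_{j\le n}H_j$. This gives the stated bound.

\textbf{Case 2.} Assume that $L=\sum_nL_n$ is finite-dimensional. Then $L$ is a nilpotent Lie algebra. Choose a bihomogeneous basis $l_1,\dots,l_m$ of $L$, and let $q$ be a large power of $p$. Since $\ad(l_a^q)=(\ad l_a)^q$ vanishes on $L$, each $l_a^q$ is central in $R$. The algebra $R$ is a quotient of $U(L)$, so it is a finitely generated module over $Z=\K[l_1^q,\dots,l_m^q]$.

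We claim that $Z\subset\gr_FB$. If $l_a$ has degree zero for the second grading, then $l_a^q=0$ for large $q$, by \eqref{eq:Jbound}. Otherwise, let $\pi:H\to\K[G]\subset H$ be the canonical projection, and consider
\[
\Pi:H\to B,\qquad \Pi(h)=h_{(1)}S(\pi(h_{(2)})).
\]
This map preserves each $J^w$, so $\gr\Pi$ takes values in $\gr_FB$. The element $l_a$ is primitive and $(\gr\pi)(l_a)=0$. Hence $l_a=(\gr\Pi)(l_a)\in\gr_FB$, and the claim follows.

The algebra $Z$ is noetherian, so the submodule $\gr_FB$ of $R$ is finitely generated over $Z$. Together with Lemma \ref{lem:Jadic}, this proves that the filtration is admissible.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Finiteness in characteristic $p$}

\begin{thm}\label{thm:pbw}
Let $V\in\YD$ be of triangular type, and assume that all $q_{ij}$ are roots of unity. Then $\BN(V)$ is finite-dimensional if and only if it has finitely many PBW generators. In particular, this holds for every $V$ when $G$ is a finite abelian group.
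\end{thm}
\begin{proof}
The ``only if'' part follows from Theorem \ref{thm:Kh}\,(1). The converse follows from Lemma \ref{lem:relations}, Proposition \ref{pro:tri} and Theorem \ref{thm:criterion}. If $G$ is finite abelian, then the simple objects of $\YD$ are one-dimensional and all $q_{ij}$ are roots of unity.
\end{proof}

\begin{thm}\label{thm:gap}
Let $V\in\YD$. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $V$ is of triangular type, all $q_{ij}$ are roots of unity, and $q_{ij}q_{ji}=1$ for all $i,j$;
\item[(ii)] $G$ is a finite $p$-group.
\end{itemize}
Then either $\dim\BN(V)<\infty$, or there is $\gamma>0$ such that $\sum_{j\le n}\dim\BN^j(V)\ge\gamma\,Q(n)$ for all $n$. In particular, $\GK\BN(V)$ is $0$ or $\infty$.
\end{thm}
\begin{proof}
In case (i), apply Lemma \ref{lem:growth} to $R(V)$. If the lower bound fails, then $L_n=0$ for all large $n$. A super-letter of length $n$ lies in $L_n$, so only finitely many super-letters are hard. Hence $\dim\BN(V)<\infty$ by Theorem \ref{thm:pbw}. Case (ii) follows from Proposition \ref{pro:pgroup} and Theorem \ref{thm:criterion}.
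\end{proof}

\begin{rmk}
The hypothesis on roots of unity cannot be removed from Theorem \ref{thm:pbw}. If $\dim V=1$ and $q_{11}$ has infinite order, then $\BN(V)=\K[x]$.
\end{rmk}

\subsection{Reduction modulo $p$}
Let $\cO$ be a finitely generated domain of characteristic zero, with field of fractions $K$. Let $W$ be a Yetter--Drinfeld module over $\cO[G]$ with a finite homogeneous $\cO$-basis, and put $W_K=K\otimes_{\cO}W$. For a maximal ideal $\mathfrak m$ of $\cO$, the field $\cO/\mathfrak m$ is finite. We denote by $W_{\mathfrak m}$ the extension of $W/\mathfrak mW$ to an algebraic closure of this field. We call $W$ \emph{triangular} if its basis satisfies \eqref{eq:tri} over $\cO$.

\begin{cor}\label{cor:reduction}
\leavevmode
\begin{enumerate}
\item Assume that $W$ is triangular and that $\BN(W_K)$ has finitely many PBW generators. Then there is $0\ne t\in\cO$ such that $\dim\BN(W_{\mathfrak m})<\infty$ whenever $t\notin\mathfrak m$.
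\item Assume that $W$ is triangular, that $q_{ij}q_{ji}=1$ for all $i,j$, and that $\GK\BN(W_K)<\infty$. Then $\dim\BN(W_{\mathfrak m})<\infty$ for every $\mathfrak m$.
\item Assume that $G$ is a finite $p$-group and that $\GK\BN(W_K)<\infty$. Then $\dim\BN(W_{\mathfrak m})<\infty$ for every $\mathfrak m$ containing $p$.
\end{enumerate}
\end{cor}
\begin{proof}
The component of degree $n$ of a Nichols algebra is the quotient of the $n$-th tensor power by the kernel of the quantum symmetrizer \cite{AS02}. The symmetrizer is defined over $\cO$. In the triangular case the $q_{ij}$ are units of $\cO$, so they become roots of unity modulo $\mathfrak m$.

(1) Lemma \ref{lem:relations} gives finitely many relations \eqref{eq:straight} in $\BN(W_K)$. Their coefficients lie in $\cO[1/t]$ for some $t\neq0$. The relations are killed by the quantum symmetrizers, so their reductions hold in $\BN(W_{\mathfrak m})$ whenever $t\notin\mathfrak m$. Now apply Proposition \ref{pro:tri} and Theorem \ref{thm:criterion}.

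(2)--(3) The rank of a matrix cannot increase under reduction. Therefore $\dim\BN^n(W_{\mathfrak m})\le\dim\BN^n(W_K)$ for all $n$, and Theorem \ref{thm:gap} applies.
\end{proof}

\begin{rmk}
In {\rm(1)} and {\rm(2)}, the elements $g_i$ commute and act on $W_{\mathfrak m}$ by matrices over a finite field. So the braiding of $W_{\mathfrak m}$ can be realized over a finite abelian group. In all three cases, bosonization gives a finite-dimensional pointed Hopf algebra. No prime is excluded in {\rm(2)}, and no presentation of $\BN(W_K)$ is needed in {\rm(2)} or {\rm(3)}. Our proof does not give the dimensions of these Hopf algebras. For the examples in \cite{CLW,AAH19,ABFF}, they are computed in those papers.
\end{rmk}

\end{document}
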